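# Parameter degeneracy at long baseline experiments with arbitrary nonstandard interactions and unknown matter profiles

Claude

*Autonomous unpublished manuscript*

## Abstract

We study what the exact $\nu_\mu\to\nu_e$ and $\nu_\mu\to\nu_\mu$ spectra determine when the nonstandard interactions (NSIs) have any size and the matter profile is unknown. We prove that they fix the mass splittings, the mixing angles and $\delta$ for every bounded potential, up to the generalized mass ordering degeneracy. If the matter is homogeneous and of known density over an arbitrarily short stretch in front of the detector, they also fix all eight NSI parameters there, including $\epsilon_D$ and $\epsilon_N$. The exceptions form an explicit null set which does not contain the standard model. Two stretches of different composition generically separate the proton and neutron couplings, and fix the electron and neutron densities along the whole baseline. A generic layered medium is determined even if each layer carries an arbitrary Hermitian potential. With no restriction on the potential, infinitely many potentials give the same spectra.

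## 1 Introduction

Most parameters of three flavor neutrino oscillation are now well measured [1]. The CP phase $\delta$, the mass ordering and the octant of $\theta_{23}$ are the targets of T2HK, T2HKK and DUNE. NSIs in propagation can imitate changes in all three. They also affect solar neutrinos, through two combinations $\epsilon_D$ and $\epsilon_N$ [2].

Using the low energy description of Ge and Smirnov [3], Yasuda [4] argued that T2HK and T2HKK together resolve the degeneracy in $\delta$, $\epsilon_D$ and $\epsilon_N$. That analysis takes the probabilities as exactly known. It assumes NSI parameters of order $\sin\theta_{13}$ or less, a known constant density and equal numbers of protons and neutrons, and it works to leading order in $\Delta m^2_{21}/|\Delta m^2_{31}|$.

Other studies of NSI degeneracies use perturbation theory or numerical fits [5, 6, 7]. One degeneracy, the generalized mass ordering degeneracy, is known to be exact for every profile [8]. The effect of the profile on the fits has been examined numerically [9]. Reconstruction of the profile has been studied for standard interactions, numerically or for weak matter effects [10]. Ilmavirta [11] proved uniqueness for general Hamiltonians, but from all lines through the body and from data that fix the evolution matrix up to a phase. Flavor measurements do not provide such data. We know of no published uniqueness theorem in which both the NSIs and the profile are unknown.

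In this paper we prove such a theorem, again taking the probabilities as exactly known. We make no expansion in any parameter. From the local Borg–Marchenko theorems [12] we borrow the idea that exponentially small terms at a large imaginary spectral parameter probe successive depths. Those theorems start from a Weyl function, including its phase, and a known leading coefficient. Here only two moduli are measured, and the mass matrix is unknown as well.

## 2 Nonstandard interactions in nonuniform matter

Along a baseline $0\le s\le L$ the neutrino state obeys
$$
i\partial_s\psi=[xM+V(s)]\psi,\qquad x\equiv\frac1{2E},\qquad M=U\,{\rm diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger. \tag{1}
$$
We write $\Delta_{jk}\equiv m_j^2-m_k^2$. Greek indices refer to the flavor basis and Latin indices to the mass basis. Unless stated otherwise, $V$ is any bounded measurable Hermitian matrix function. In neutral matter
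$$
V=\sqrt2G_F\,[N_e(s)W_p+N_n(s)W_n], \tag{2}
$$
$$
W_p={\rm diag}(1,0,0)+\epsilon^e+2\epsilon^u+\epsilon^d,\qquad W_n=\epsilon^u+2\epsilon^d .
$$
For uniform composition this reduces to $V=\sqrt2G_FN_e(s)[{\rm diag}(1,0,0)+\epsilon]$ with a constant matrix $\epsilon$.

Let $S(x)$ be the evolution matrix from $0$ to $L$. It is entire and of exponential type in $x$. The probability of $\nu_\mu\to\nu_\beta$ is the value at $x>0$ of the entire function
$$
P_\beta(x)=S_{\beta\mu}(x)\,S_{\beta\mu}(x^*)^* ,
$$
and the antineutrino probability is $P_\beta(-x)$. Two systems with equal $P_\beta$ on one energy interval therefore have equal $P_\beta$ at all complex $x$.

Three transformations preserve all probabilities:
$$
(M,V)\to(M+c,\;V+c(s)),\qquad (DMD^\dagger,\;DVD^\dagger),\qquad(-M^*,\;-V^*). \tag{3}
$$
Here $c$ and $c(s)$ are real scalars and $D$ is a constant diagonal unitary matrix. The first two are conventions, and we always understand equality of potentials modulo the unit matrix. The third is the generalized mass ordering degeneracy [8].

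Define $t_j\equiv U_{ej}/U_{\mu j}$. Our assumption on the true mass matrix is the following.

**(A)** The two adjacent mass gaps are nonzero and unequal. The $|t_j|$ are finite, nonzero and distinct. No off-diagonal element $M_{\alpha\beta}$ vanishes.

The measured parameters [1] satisfy (A) for every $\delta$. For $\theta_{12}\simeq33.5^\circ$, $\theta_{13}\simeq8.5^\circ$ and $40^\circ\le\theta_{23}\le52^\circ$, the triangle inequality gives $|t_1|>1.5>|t_2|>0.7>|t_3|$. Also $|U_{\alpha3}U_{\beta3}|>0.08$, which exceeds $\Delta_{21}/(2|\Delta_{31}|)$, so $M_{\alpha\beta}\ne0$.

Applying the third transformation in (3) if necessary, we take $0<\Delta_{21}<\Delta_{32}$.

The element $V_{12}$ will play a special role. Write the standard parametrization as $U=R\,R_{12}$. Then $\epsilon_D=[(R^\dagger\epsilon R)_{22}-(R^\dagger\epsilon R)_{11}]/2$ and $\epsilon_N=(R^\dagger\epsilon R)_{12}$ [2, 4], and
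$$
\kappa\equiv\frac{V_{12}}{\sqrt2G_FN_e}=\frac12(\cos^2\theta_{13}-2\epsilon_D)\sin2\theta_{12}+\cos2\theta_{12}\,{\rm Re}\,\epsilon_N+i\,{\rm Im}\,\epsilon_N . \tag{4}
$$
In the range $|\epsilon_D|,|\epsilon_N|\le0.15$ considered in Ref. [4], we have ${\rm Re}\,\kappa>0.2$.

## 3 Oscillation probabilities in the low energy limit

### 3.1 Real energies

As $x\to+\infty$,
$$
S_{\beta\mu}(x)=\sum_jU_{\beta j}U_{\mu j}^*\,e^{-ixm_j^2L-i\phi_j}+o(1),\qquad\phi_j=\int_0^LV_{jj}\,ds. \tag{5}
$$
To prove this, let $V_d$ be the part of $V$ that is block diagonal in the eigenspaces of $M$, and let $S_d(s)$ be the evolution it generates. Put $\psi=e^{-ixMs}S_d\chi$. Then $i\partial_s\chi=Y\chi$, where each element of $Y$ is a fixed bounded function times $e^{ix\Delta_{jk}s}$ with $\Delta_{jk}\ne0$. The bounded function $K(s)=\int_0^sY$ tends to zero by the Riemann–Lebesgue lemma. Integration by parts gives
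$$
\chi(L)-\chi(0)=-iK(L)\chi(L)+\int_0^LKY\chi\,ds\to0 .
$$
If $M$ has a repeated eigenvalue, the same argument shows that the limiting form of $P_\beta$ has at most one positive frequency.

### 3.2 Complex energies

Let $x=\xi+iy$ with $y$ large and positive. Below, $C$ denotes constants independent of $x$ and $s$. For the solution starting from $\nu_\mu$, define
$$
p_k=\frac{\psi_k(s,x)}{\psi_3(s,x)}\quad(k=1,2),\qquad q_k=\left[\frac{\psi_k(s,x^*)}{\psi_1(s,x^*)}\right]^*\quad(k=2,3).
$$
Eq. (1) gives
$$
\partial_sq_k=ix\Delta_{k1}q_k+i\Big[V_{1k}+\sum_lq_lV_{lk}-q_k\Big(V_{11}+\sum_lq_lV_{l1}\Big)\Big],
$$
$$
\partial_sp_k=ix\Delta_{3k}p_k-i\Big[V_{k3}+\sum_lV_{kl}p_l-p_k\Big(V_{33}+\sum_lV_{3l}p_l\Big)\Big].
$$
In terms of $w=(q_2,q_3,p_2,p_1)$ these read
$$
\partial_sw=ix\Lambda w+v+Bw+Q(w,w), \tag{6}
$$
$$
\Lambda={\rm diag}(\Delta_{21},\Delta_{31},\Delta_{32},\Delta_{31}),\qquad v=i(V_{12},V_{13},-V_{23},-V_{13}).
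$$
The matrix $B$ and the bilinear map $Q$ depend linearly on the traceless part of $V$. The diagonal of $B$ is imaginary, and its off-diagonal elements connect only components with different $\Lambda_k$. The first entry of $\Lambda$ is strictly the smallest.

On a ball $|w|\le|w(0)|+1$ we have $\partial_s|w|\le-y\Delta_{21}|w|+C$. For large $y$ the solution therefore stays in the ball, and
$$
|w(s)|\le|w(0)|\,e^{-y\Delta_{21}s}+C/y. \tag{7}
$$
Likewise, if $\partial_su=(ix\Lambda+X)u+g$ with $|X|\le C$, Gronwall's inequality gives
$$
|u(s)|\le Ce^{-y\Delta_{21}(s-s_0)}|u(s_0)|+C\int_{s_0}^se^{-y\Delta_{21}(s-\sigma)}|g(\sigma)|\,d\sigma. \tag{8}
$$
In particular, two bounded solutions of (6) approach each other like $e^{-y\Delta_{21}s}$.

The normalizations $\psi_3$ and $\psi_1$ cancel in the ratio of probabilities:
$$
\frac{P_e}{P_\mu}=F(w(L)),\qquad F=\frac{(U_{e3}+U_{e2}p_2+U_{e1}p_1)(U_{e1}^*+U_{e2}^*q_2+U_{e3}^*q_3)}{(U_{\mu3}+U_{\mu2}p_2+U_{\mu1}p_1)(U_{\mu1}^*+U_{\mu2}^*q_2+U_{\mu3}^*q_3)}. \tag{9}
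$$
By (A), $F$ is holomorphic near $w=0$, and
$$
\frac{\partial F}{\partial q_2}(0)=t_3\left[\frac{U_{\mu2}}{U_{\mu1}}(t_2-t_1)\right]^*\ne0. \tag{10}
$$

Suppose now that $V=V_0$ on a *final stretch* $[L-d,L]$ with $d>0$. For large $|x|$, the matrix $H=xM+V_0$ has eigenvalues
$$
\lambda_j=m_j^2x+(V_0)_{jj}+\frac{\sigma_j}{x}+\cdots,\qquad\sigma_j=\sum_{k\ne j}\frac{|(V_0)_{jk}|^2}{\Delta_{jk}}. \tag{11}
$$
Its eigenprojectors $\Pi_j(x)$ are holomorphic at $x=\infty$. Define
$$
T_j=\frac{(\Pi_j)_{e\mu}}{(\Pi_j)_{\mu\mu}},\qquad\bar T_j=\frac{(\Pi_j)_{\mu e}}{(\Pi_j)_{\mu\mu}} .
$$
These are ratios of cofactors of $\lambda_j-H$, so they are rational in $x$ and $\lambda_j$. We have $T_j(\infty)=t_j$, and $\bar T_j=T_j^*$ for large real $x$.

The third eigenvector at $x$ and the first eigenvector at $x^*$ give a stationary solution of (6) on the stretch. By (8) the physical solution approaches it, so
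$$
\frac{P_e}{P_\mu}=T_3(x)\,\bar T_1(x)+O(e^{-y\Delta_{21}d}). \tag{12}
$$
The leading term does not depend on the matter upstream of the stretch.

## 4 Parameter degeneracy in $\delta$, $\epsilon_{\alpha\beta}$ and the matter profile

We use the following conditions on the true potential.

**(B)** The polynomial $\det(\lambda-xM-V_0)$ is irreducible in $\mathbb C[\lambda,x]$.

**(C)** No two of the numbers $z_{\alpha\beta}=-(V_0)_{\alpha\beta}/M_{\alpha\beta}$, with $\alpha\beta=e\mu,\mu\tau,\tau e$, form a nonreal conjugate pair.

**(D)** (For layered media only.) Every layer satisfies (B). For any two adjacent layers, each of the two discriminants in $\lambda$, viewed as a polynomial in $x$, has a zero of odd order at which the other does not vanish.

A reducible cubic has a factor linear in $\lambda$, which makes some $\lambda_j$ a polynomial in $x$. By (11), condition (B) therefore holds whenever all $\sigma_j\ne0$. Thus (B) and (C) fail only on a null set. Both hold in the standard model. There all $z_{\alpha\beta}=0$, the terms within each of $\sigma_1$ and $\sigma_3$ have one sign, and $\sigma_2\propto|U_{e1}|^2/\Delta_{21}-|U_{e3}|^2/\Delta_{32}\ne0$.

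Condition (D) is also generic. A real zero of the discriminant is a level crossing, which occurs only for a null set of potentials. Otherwise three of its six zeros, counted with multiplicity, lie in the upper half plane, so one has odd order. Rescaling one potential rescales its zeros, so the resultant of the two discriminants is not identically zero.

**Theorem.** *Let $M$ satisfy (A). Let $(M',V')$ be any system on the same baseline with the same $P_e$ and $P_\mu$ on some energy interval.*

1. *After transformations (3) of the primed system, $M'=M$. The remaining statements refer to this choice.*
2. *If $V$ and $V'$ are constant on a final stretch and $V$ satisfies (B) and (C) there, then $V'=V$ on that stretch.*
3. *If in addition $V$ and $V'$ consist of finitely many constant layers on a segment $[s_*,L]$, and $V$ satisfies (D) there, then $V'=V$ on that segment.*
4. *Suppose $V'=V$ on some final stretch. Suppose also that the traceless part of $V'-V$ takes values in a real vector space of traceless Hermitian matrices on which $W\mapsto W_{12}$ is injective. Then $V'=V$ almost everywhere.*

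Conditions (A)–(D) are not imposed on the primed system. We prove parts 1 and 2 here, using two lemmas from Appendix A. Parts 3 and 4 are proved in Appendices B and C.

**Proof of part 1.** Two trigonometric polynomials whose difference tends to zero are identical. The limiting forms of $P_\beta$ given by (5) are therefore the same for both systems.

By (A), $P_\mu$ contains three distinct positive frequencies with nonzero coefficients. Hence $M'$ has the same two gaps as $M$, in one order or the other, and all $U'_{\mu j}\ne0$. Using (3) we arrange $m_j'^2=m_j^2$.

For $j\neq k$, the coefficient of $e^{-ix\Delta_{jk}L}$ in $P_e$ is $t_jt_k^*$ times that in $P_\mu$. So $t'_jt_k'^*=t_jt_k^*$. Lemma 1 gives $M'=DMD^\dagger$, and (3) removes $D$. ∎

**Proof of part 2.** By (12), the function $T_3\bar T_1-T_3'\bar T_1'$ is exponentially small along the imaginary axis. It is holomorphic at infinity, so it vanishes identically.

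Continue this identity around any loop that avoids the zeros of the two discriminants. If the loop permutes the eigenvalues of $H$ and $H'$ by $\pi$ and $\pi'$, we obtain
$$
T_{\pi(3)}\bar T_{\pi(1)}=T'_{\pi'(3)}\bar T'_{\pi'(1)}. \tag{13}
$$
At $x=\infty$ the modulus of the left side is $|t_1t_2t_3|/|t_{\pi(2)}|$, and similarly on the right. The $|t_j|$ are distinct, so $\pi'(2)=\pi(2)$ for every loop. By Lemma 2, $\pi'=\pi$ and, after a constant shift, $\lambda'_j=\lambda_j$ for all $j$.

By (B), $\pi(2)$ takes all three values. Eq. (13) and its complex conjugate then give $T_jT_k^*=T'_jT_k'^*$ for all $j\ne k$ at large real $x$. Applying Lemma 1 to the mixing matrices in matter, we find
$$
H'(x)=D(x)H(x)D(x)^\dagger
$$
with a diagonal unitary matrix $D(x)$.

It remains to exclude an energy dependent $D$. The diagonal elements, the moduli $|H_{\alpha\beta}|$ and the product $H_{e\mu}H_{\mu\tau}H_{\tau e}$ are rephasing invariants, the last being familiar from Ref. [13]. Write $H_{\alpha\beta}=M_{\alpha\beta}(x-z_{\alpha\beta})$. Equality of the moduli gives $z'_{\alpha\beta}=z_{\alpha\beta}$ or $z_{\alpha\beta}^*$. Equality of the products says that the three $z'$ are a permutation of the three $z$. If some $z'_{\alpha\beta}\ne z_{\alpha\beta}$, then $z_{\alpha\beta}$ is nonreal and its conjugate is one of the other two $z$. This contradicts (C), so $V_0'=V_0$. ∎

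Let us apply the theorem to ordinary matter. In both corollaries, competing fits are taken from the same class of media, the true system satisfies (A)–(C), and "determined" means up to (3).

**Corollary 1 (uniform composition).** *Let $N_e(s)$ be bounded and unknown, except that it has a known positive constant value on some final stretch. Then one baseline determines $M$ and all eight parameters of $\epsilon$. If $\kappa\ne0$, it also determines $N_e(s)$.*

Parts 1 and 2 give $M$ and $\epsilon$. The difference $V'-V$ is then a real multiple of ${\rm diag}(1,0,0)+\epsilon$, so part 4 applies when $\kappa\neq0$.

**Corollary 2 (varying composition).** *Let $V$ have the form (2), with bounded unknown $N_e(s)$ and $N_n(s)$. Suppose that two homogeneous stretches have known densities with different ratios $N_n/N_e$. They may be the final stretches of two baselines, or the last two stretches of one baseline, in which case we assume (D) for them. Then $M$ and all sixteen parameters of $W_p$ and $W_n$ are determined. If ${\rm Im}[(W_p)_{12}(W_n)_{12}^*]\ne0$, both density profiles are determined on each baseline.*

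Part 2 or part 3 gives two independent linear combinations of $W_p$ and $W_n$. Part 4 then applies to their real span. For $\epsilon^e=0$ this separates $\epsilon^u$ from $\epsilon^d$. It thus yields $\epsilon_D$ and $\epsilon_N$ for each quark, which is what the solar analysis [2] requires.

The only remaining ambiguity maps $\epsilon_{ee}-\epsilon_{\mu\mu}$ to $-2-(\epsilon_{ee}-\epsilon_{\mu\mu})$. The prior $\epsilon_{ee}-\epsilon_{\mu\mu}>-1$ at the detector removes it, and with it the ambiguity in the mass ordering.

For profiles with finitely many parameters, finitely many energies suffice. Sontag [14] proved that, for a response real-analytic in $r$ parameters and in a setting ranging over a connected manifold, almost every choice of $2r+1$ settings separates any two parameter points that some setting separates. For a layered model with $r$ parameters in total, the energy interval can therefore be replaced by almost any $2r+1$ energies within it.

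Conditions of the kind we have imposed are necessary.

- Condition (B) cannot simply be omitted. In a uniform medium with $V_{13}=V_{23}=0$, the shift $V_{33}\to V_{33}+2\pi/L$ changes no probability.
- Nor can (C). In a uniform medium, exchanging a conjugate pair of $z_{\alpha\beta}$ preserves all rephasing invariants of $H$, and hence all probabilities.
- Some restriction on the form of $V'$ is needed in parts 2–4. Appendix D shows that every $V$, even $V=0$, has infinitely many partners with the same $M$, the same $\nu_\mu$ and $\bar\nu_\mu$ spectra, and a value at the detector different from $V(L)$.

## 5 Conclusions

We have shown that the resolution of parameter degeneracy discussed in Ref. [4] requires neither small NSIs, nor the low energy approximation, nor a known profile, nor a second baseline. Up to the generalized mass ordering degeneracy, $\delta$ and $\theta_{23}$ are fixed whatever the potential. A short homogeneous stretch at the detector fixes the full NSI matrix, and two stretches of different composition separate the proton and neutron couplings. The solar element $V_{12}$, which contains $\epsilon_D$ and $\epsilon_N$ through Eq. (4), then determines the matter along the rest of the path.

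These are uniqueness results for exact probabilities and imply no experimental sensitivity. They rely on analytic continuation, and we expect the inversion to be badly conditioned when the stretches are short or similar in composition. We have not determined whether the homogeneous stretch can be dispensed with in Corollary 1.

## Appendix A: Two lemmas

**Lemma 1.** *Let $U$ and $U'$ be unitary matrices with no zero in the $\mu$ row, and let the $t_j$ be nonzero and distinct. If $t'_jt_k'^*=t_jt_k^*$ for all $j\ne k$, then $U'$ is obtained from $U$ by rephasing rows and columns.*

*Proof.* Since $|t_1|^2=(t_1t_2^*)(t_3t_1^*)/(t_3t_2^*)$, we have $t'_j=e^{i\chi}t_j$ with a common phase, which we absorb in the $e$ row. Unitarity gives
$$
\sum_j|U_{\mu j}|^2\,(1,\,t_j,\,|t_j|^2)=(1,0,1),
$$
and the same equation for $U'$. Three distinct points of a paraboloid are not collinear, so the three vectors $(1,t_j,|t_j|^2)$ are linearly independent over the reals. Hence $|U'_{\mu j}|=|U_{\mu j}|$. Rephasing columns makes the $\mu$ rows equal, and then the $e$ rows are equal too. Unitarity fixes the $\tau$ row up to a phase. ∎

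**Lemma 2.** *Let $H=xM+V_0$ satisfy (B), and let $H'=xM+V_0'$. If $\pi'(j)=\pi(j)$ for one fixed $j$ and all loops, then $\pi'=\pi$ for all loops, and $\lambda_l'-\lambda_l$ is a constant independent of $l$.*

*Proof.* Irreducibility means that the permutations $\pi$ act transitively. Composing a given loop with one that takes $j$ to $l$ shows $\pi'(l)=\pi(l)$.

The three functions $\lambda'_l-\lambda_l$ are therefore permuted among themselves by every loop. They are locally bounded, and they are bounded at infinity by (11). By Liouville's theorem their elementary symmetric functions are constant. So each of them is constant, and transitivity makes the constants equal. ∎

## Appendix B: Layered media

Let $s_0$ be the smallest point of $[s_*,L]$ such that $V'=V$ on $(s_0,L]$. Part 2 gives $s_0<L$. Suppose $s_0>s_*$.

Just downstream of $s_0$ both systems have the same Hamiltonian $H_a$. Just upstream they have $H_b$ and $H'_b$, where $H_b=H_a$ if $s_0$ is not a boundary of $V$. Denote the eigenvectors of these three matrices by $u_j$, $\eta_j$ and $\eta'_j$. We choose them holomorphic at infinity and tending there to the mass eigenstates.

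We first show that
$$
\det(\eta_1,\eta'_1,u_3)\equiv0. \tag{14}
$$
Take $x=iy$. In each layer downstream of $s_0$, define $\omega$ in the same way as $w$, but from the components of $\psi$ along that layer's eigenvectors. Let $\delta\omega$ be the difference between the two systems.

Crossing a thickness $\ell$ multiplies $\delta\omega_k$ by a factor of modulus $e^{-y\Lambda_k\ell}$, within constant factors. Passing to the next layer, or to $w$, is a holomorphic change of coordinates that becomes the identity at $x=\infty$. It multiplies $\delta\omega$ by a matrix $1+O(1/y)$.

By (8), the values of $\omega$ and $\omega'$ at $s_0$ agree, up to exponentially small terms, with those of the stationary solutions for $H_b$ and $H_b'$. The latter are holomorphic at infinity. If their first components were not identical, we would have $|\delta\omega_1|\ge y^{-n}$ at $s_0$ for some $n$ and all large $y$. Since $\Lambda_1$ is strictly the smallest, $\delta\omega_1$ would dominate after one layer and remain nonzero and dominant up to the detector. By (10) the ratios $P_e/P_\mu$ would then differ.

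Hence $\eta_1$ and $\eta'_1$ have the same ratio of their $u_2$ and $u_1$ components, which is (14).

Loops permute $(\eta,\eta',u)$ by triples $(\pi,\pi',\rho)$, which form a group. Continuing (14) and letting $x\to\infty$, we find that
$$
\pi(1),\ \pi'(1),\ \rho(3)\ \text{ are never all distinct.} \tag{15}
$$

*Case 1: $s_0$ is a boundary of $V$.* Let $\mathcal N$ and $\mathcal K$ be the normal subgroups defined by $\pi={\rm id}$ and by $\rho={\rm id}$, respectively. A loop around a zero of odd order of a discriminant gives a transposition. By (D) and transitivity, $\rho(\mathcal N)=\pi(\mathcal K)=S_3$. By (15), an element of $\mathcal K$ with $\pi(1)=2$ has $\pi'\ne{\rm id}$.

Suppose $\pi'(\mathcal N)=S_3$. Then $\pi'(\mathcal K)$ is a nontrivial normal subgroup of $S_3$. The commutators of $\mathcal N$ with $\mathcal K$ have $\pi=\rho={\rm id}$, and they generate both three-cycles $\pi'$. This contradicts (15).

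So $\pi'(\mathcal N)$ is a proper subgroup of $S_3$, and is abelian. The commutator subgroup of $\mathcal N$ therefore contains an element with $\pi=\pi'={\rm id}$ and $\rho(3)=2$. It turns (14) into $\det(\eta_1,\eta_1',u_2)\equiv0$. Since $\eta_1,u_2,u_3$ form a basis near infinity, $\eta_1'\parallel\eta_1$.

*Case 2: $s_0$ is not a boundary of $V$.* Now $u_j=\eta_j$, and (14) says that $\eta'_1$ has no $\eta_2$ component. For large real $x$, consider the unitary overlap matrix $O_{lk}=\langle\eta_l|\eta'_k\rangle$ of the normalized eigenvectors. It is close to the identity and has $O_{21}=0$.

By continuation and transitivity, every row of $O$ contains a zero. If $O_{31}=0$, then $\eta'_1\parallel\eta_1$. If $O_{32}=0$, orthogonality of rows 2 and 3 gives $O_{23}=0$, so $\eta'_2\parallel\eta_2$.

In both cases $\eta'_j\parallel\eta_j$ for some $j$. Continuing this relation to infinity shows that $\pi'(j)=\pi(j)$ for every loop. By transitivity all three eigenvectors are shared, and by Lemma 2 the eigenvalues differ by a common constant. Thus $V'=V$ just upstream of $s_0$, contrary to the choice of $s_0$. ∎

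## Appendix C: Arbitrary density profiles

Take $V$ and $V'$ traceless, and put $\delta V=V'-V$ and $\Delta=\Delta_{21}$. By hypothesis $|\delta V|\le C|\delta V_{12}|$, and $\delta V=0$ on $[L-d,L]$. Let $\|\cdot\|$ be the $L^2(d\xi)$ norm on the line $x=\xi+iy$, and define
$$
n(y)^2=\int_0^Le^{-2y\Delta(L-s)}|\delta V(s)|^2\,ds .
$$

In this appendix $w$ and $w'$ denote the solutions of (6) that vanish at $s=0$. They are holomorphic in $x$ for large $y$, and they satisfy
$$
|w(s)|\le C/y,\qquad\|w(s)\|\le Cy^{-1/2}, \tag{16}
$$
with the same bounds for $w'$. The first bound is (7). The second holds for $w^{(0)}=\int_0^se^{ix\Lambda(s-\sigma)}v\,d\sigma$ by Plancherel's theorem. It extends to $w$ by (8) and Minkowski's inequality, because $w-w^{(0)}$ has the source $Xw^{(0)}$ with $X=B+Q(w,\cdot)$ bounded.

We bound $h(x)=F(w'(L))-F(w(L))$ from both sides.

*Upper bound.* The two physical solutions give the same value of $F$. By (8) they differ from $w(L)$ and $w'(L)$ by $O(e^{-y\Delta L})$. Hence $e^{-ix\Delta L}h$ is bounded and holomorphic in a half plane $y\ge y_0$. By (16) it is square integrable on the boundary line. It is the Poisson integral of its boundary values, so its norm on higher lines is no larger. Thus
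$$
\|h\|\le Ce^{-y\Delta L}. \tag{17}
$$

*Lower bound.* The difference $f=w'-w$ obeys
$$
\partial_sf=(ix\Lambda+B_d+B_o+Z)f+\delta v+r .
$$
Here $B_d$ and $B_o$ are the diagonal and off-diagonal parts of $B$, and $\delta v=v'-v$. The nonlinear terms satisfy $|Z|\le C/y$ and $|r|\le C|\delta V||w'|$. Split $f=f^0+f^1+f^2$, with all three vanishing at $s=0$ and
$$
\partial_sf^0=(ix\Lambda+B_d)f^0+\delta v,\qquad\partial_sf^1=(ix\Lambda+B_d)f^1+B_of^0,
$$
$$
\partial_sf^2=(ix\Lambda+B+Z)f^2+r+Zf^0+(B_o+Z)f^1 .
$$
Write $\|u\|_s=e^{-y\Delta(L-s)}\|u(s)\|$.

Since $B_d$ is imaginary and independent of $x$, Plancherel's theorem gives
$$
\|f^0_k(s)\|^2=\frac{2\pi}{\Lambda_k}\int_0^se^{-2y\Lambda_k(s-\sigma)}|\delta v_k(\sigma)|^2\,d\sigma .
$$
Hence $\|f^0\|_s\le Cn$. At the detector there is a constant $c>0$ such that
$$
\|f^0_1(L)\|\ge c\,n,\qquad\|f_k^0(L)\|\le Ce^{-y(\Delta_{32}-\Delta_{21})d}\,n\quad(k=2,3,4). \tag{18}
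$$
The first inequality uses $|\delta V|\le C|\delta V_{12}|$. The second uses the vanishing of $\delta V$ on the final stretch.

Each component of $f^1(s)$ has the form
$$
\int_0^sd\sigma\,\delta v_l(\sigma)\int_\sigma^sd\sigma'\,b\;e^{ix\Lambda_k(s-\sigma')+ix\Lambda_l(\sigma'-\sigma)},
$$
where $b$ is bounded and independent of $x$, and $\Lambda_k\ne\Lambda_l$. The inner integral is a Fourier integral in $\xi$, with norm at most $Cy^{-1/2}e^{-y\Delta(s-\sigma)}$. The Minkowski and Cauchy–Schwarz inequalities then give $\|f^1\|_s\le Cy^{-1/2}n$.

In the same way, (16) gives $\int_0^L\|r\|_s\,ds\le Cy^{-1/2}n$. Applying (8) to $f^2$, we obtain $\|f^2(L)\|\le Cy^{-1/2}n$.

Finally, $h=[\nabla F(0)+O(1/y)]\cdot f(L)$. By (10) and (18), the term $f_1^0$ dominates, so $\|h\|\ge c'n$ for large $y$ with some $c'>0$. Comparison with (17) yields
$$
\int_0^Le^{2y\Delta s}|\delta V(s)|^2\,ds\le C
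$$
for all large $y$. This forces $\delta V=0$ almost everywhere. ∎

## Appendix D: Degenerate potentials of unrestricted form

We combine the dressing transformation of Zakharov and Shabat with the reflection of zeros known from phase retrieval [15].

Let $z$ be a nonreal zero of $S_{\mu\mu}$. Let $\varphi(s)$ solve (1) at $x=z^*$ with $\varphi(L)=\nu_\mu$, and let $\mathcal P(s)$ be the orthogonal projector onto $\varphi(s)$. With $a=z-z^*$, differentiation gives
$$
i\partial_s\mathcal P=[zM+V,\mathcal P]-a[M,\mathcal P]\mathcal P .
$$
Define
$$
V'=V-a[M,\mathcal P],\qquad G(s,x)=1+\frac{a}{x-z}\,\mathcal P(s).
$$
The matrix $V'$ is bounded and Hermitian. Comparing the constant and pole terms in $x$ shows that
$$
i\partial_sG=(xM+V')G-G(xM+V).
$$
So $G$ maps solutions for $V$ to solutions for $V'$.

Since $S(z^*)^{-1}=S(z)^\dagger$, we have $\langle\nu_\mu|\varphi(0)\rangle=S_{\mu\mu}(z)^*=0$. Hence $G(0,x)\nu_\mu=\nu_\mu$, and
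$$
S'(x)\,\nu_\mu={\rm diag}\Big(1,\ \frac{x-z^*}{x-z},\ 1\Big)\,S(x)\,\nu_\mu .
$$
All three probabilities are unchanged at every real $x$. However, $V'(L)-V(L)=-a\,[M,|\nu_\mu\rangle\langle\nu_\mu|]$ has nonzero off-diagonal elements by (A). Different zeros give different $S'_{\mu\mu}$, and hence different potentials.

There are infinitely many such zeros. Otherwise, Hadamard's theorem would make $S_{\mu\mu}(x^*)^*/S_{\mu\mu}(x)$ a rational function times $e^{i\gamma x}$, with $\gamma$ real and the rational function of unit modulus on the real axis. Eq. (5) would then force the set $\{m_j^2\}$ to be symmetric about its midpoint, contrary to (A). ∎

## References

[1] I. Esteban et al., JHEP 12 (2024) 216, arXiv:2410.05380.

[2] M. C. Gonzalez-Garcia and M. Maltoni, JHEP 09 (2013) 152, arXiv:1307.3092.

[3] S.-F. Ge and A. Yu. Smirnov, arXiv:1607.08513.

[4] O. Yasuda, arXiv:2002.01616.

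[5] T. Kikuchi, H. Minakata and S. Uchinami, arXiv:0809.3312.

[6] J. Liao, D. Marfatia and K. Whisnant, JHEP 01 (2017) 071, arXiv:1612.01443.

[7] J. P. Pinheiro and U. Rahaman, arXiv:2603.14215.

[8] P. Bakhti and Y. Farzan, JHEP 07 (2014) 064, arXiv:1403.0744; P. Coloma and T. Schwetz, arXiv:1604.05772.

[9] A. Chatterjee et al., arXiv:1809.09313; S. F. King et al., arXiv:2001.05505.

[10] T. Ohlsson and W. Winter, hep-ph/0105293; E. Kh. Akhmedov, M. A. Tórtola and J. W. F. Valle, hep-ph/0502154.

[11] J. Ilmavirta, arXiv:1507.00558.

[12] B. Simon, Ann. of Math. 150 (1999) 1029; A. Sakhnovich, arXiv:0708.1112.

[13] V. A. Naumov, Int. J. Mod. Phys. D 1 (1992) 379; P. F. Harrison and W. G. Scott, Phys. Lett. B 476 (2000) 349.

[14] E. D. Sontag, J. Nonlinear Sci. 12 (2002) 553, math/0111135.

[15] V. E. Zakharov and A. B. Shabat, Funct. Anal. Appl. 13 (1979) 166; A. Walther, Opt. Acta 10 (1963) 41.
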